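\documentclass[12pt]{article}
\usepackage{amsmath}
\numberwithin{equation}{section}
\newcommand{\oM}{{\cal M}}
\newcommand{\oE}{{\cal E}}
\newcommand{\Ham}{{\cal H}}
\begin{document}

\title{Field mixing in critical polymer mixtures:\\ the long chain limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The transformation that maps the critical concentration and energy distribution of an asymmetric polymer mixture onto its Ising form is calculated in the limit of long chains, with critical fluctuations taken into account. The calculation covers any fixed ratio of chain lengths, and branched as well as linear chains. The mixing of the chemical potential into the thermal scaling field is found to be a weighted mean of two explicit terms. One is fixed by the Flory--Huggins free energy, the other by the difference of the squared radii of gyration. The weight of the Flory--Huggins term is a universal number, for which a three-loop calculation in $4-\epsilon$ dimensions gives $w=\frac{5\epsilon}{162}(1+\frac{275}{324}\epsilon+\cdots)$, or about $0.05$ in three dimensions. Field mixing is therefore governed mainly by the sizes of the molecules. The existing mean field formula does not become exact for long chains, and can have the wrong sign. For a one-parameter family of mixtures $w$ drops out, and the limit is exactly half the mean field value. The initial drift of the apparent mixing parameter with system size is also obtained.
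\end{abstract}

\section{Introduction}

The coexisting phases of a polymer mixture are not, as a rule, related by any symmetry. Its critical point is nevertheless Ising-like, provided the scaling fields are taken to be suitable combinations of temperature and chemical potential \cite{REHR}. Two field mixing parameters specify these combinations. The first, $r$, is the slope of the phase boundary. The second, $s$, sets the amplitude of the singular coexistence diameter and skews the critical concentration distribution of a finite system \cite{BW}.

M\"uller and Wilding \cite{MW} demonstrated this correspondence by simulating a mixture with chain lengths $N_A=10$ and $N_B=30$. They fitted $r$ and $s$ so that the distributions of the scaling operators collapsed onto the Ising forms. For general chain lengths they obtained from Flory--Huggins theory the estimate
\begin{equation}
\frac{rs}{1-rs}=-\frac{3}{10}\,\frac{(\sqrt{N_A}-\sqrt{N_B})^2}{\sqrt{N_AN_B}} .
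\label{eq:mw}
\end{equation}
Since Flory--Huggins theory locates the critical point correctly for long chains, one might expect equation~\ref{eq:mw} to become exact in the same limit. But $s$ is defined inside the Ising region, where fluctuations are strong however long the chains may be.

Other approaches leave this question open. Complete scaling enlarges the set of mixing parameters \cite{KF}, but these are again fitted to data or related to a classical equation of state \cite{AW}. Renormalised loop expansions give the corrections to Flory--Huggins theory \cite{LOOP}, but break down in the Ising region. Closest to the present work is the field theory of Nicoll and Zia \cite{NICOLL}, revisited in reference~\cite{BNA}. They showed that the leading asymmetry resides in a fifth order term and a cubic gradient term. One combination of the two is exactly equivalent to field mixing, while another is irrelevant. The exponent of the latter was calculated to three loops in reference~\cite{ZZ} and is now known to five \cite{HENRIKSSON}. These fixed point properties do not by themselves determine $s$, which also collects contributions from the crossover between mean field and Ising behaviour.

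In this paper we determine the long chain limit of the mapping. Let $R_A$ and $R_B$ be the radii of gyration, $\rho$ the monomer density and $z$ the effective coordination number, and set
\begin{equation}
\phi_c=\frac{\sqrt{N_B}}{\sqrt{N_A}+\sqrt{N_B}},\qquad
R^2=\phi_cR_A^2+(1-\phi_c)R_B^2,\qquad
C=\frac{\rho R^3}{\sqrt{N_AN_B}} .
\label{eq:defs}
\end{equation}
The overlap parameter $C$ grows as the square root of the chain length. Our principal result is that, as $C\to\infty$ at fixed $N_B/N_A$ and $R_B/R_A$,
\begin{equation}
\frac{s}{1-rs}=-\frac{a}{2z},\qquad a=(1-w)\,a_R+w\,a_F+O(1/C),
\label{eq:main}
\end{equation}
where $r=2z(1-2\phi_c)+O(1/C)$ retains its mean field value and
\begin{equation}
a_R=\frac{R_A^2-R_B^2}{4R^2},\qquad
a_F=\frac{3}{20}\,\frac{N_A-N_B}{\sqrt{N_AN_B}} .
\label{eq:aa}
\end{equation}
The weight $w$ is the same for all mixtures. In $d=4-\epsilon$ dimensions it is
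\begin{equation}
w=\frac{5\epsilon}{162}\left[1+\frac{275}{324}\,\epsilon+O(\epsilon^2)\right].
\label{eq:w}
\end{equation}
Equation~\ref{eq:mw} corresponds instead to $a=2a_F$. To our knowledge neither equation~\ref{eq:main} nor the constant $w$ has been obtained before.

We first reduce the mixture to a field theory with a single odd coupling, using the change of variable of reference~\cite{NICOLL}, and derive equation~\ref{eq:main} directly in three dimensions. We then calculate $w$. Finally we return to mean field theory, to see why it fails and what would be measured in a small system.

The derivation is field theoretic and is not a mathematically rigorous construction. It uses two standard premises: the renormalised loop expansion for dense mixtures, and the flow of scalar $\phi^4$ theory to the Ising fixed point. The numerical value of $w$ in three dimensions is an extrapolation of equation~\ref{eq:w}, and we shall indicate which conclusions depend on it.

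\section{Background}

In this section we specify the model and collect the coefficients needed later.

We consider an incompressible melt of two species of Gaussian chains in a periodic box of side $L$. The monomers have equal volumes and the same local packing, but the chains may differ in length and in architecture. Let $\phi$ be the fraction of A monomers, $\Delta\mu$ the chemical potential difference per monomer, and $J$ the well depth, the last two in units of $k_BT$. Let $u$ be the energy per monomer in units of the well depth. The semi-grand-canonical weight then contains the factor $\exp[\rho L^3(\Delta\mu\,\phi-Ju)]$. As in reference~\cite{MW}, the Flory parameter is $\chi=2zJ$.

With $\delta\mu$ and $\delta J$ measured from the critical point, the scaling fields and their conjugate operators are \cite{BW}
\begin{equation}
h=\delta\mu-r\,\delta J,\quad \tau=-\delta J+s\,\delta\mu,\quad
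\oM=\frac{\phi-su}{1-rs},\quad \oE=\frac{u-r\phi}{1-rs}.
\label{eq:fields}
\end{equation}
Ising universality means that at criticality and for large $L$
\begin{equation}
p_L(\oM,\oE)\propto\tilde p^{\star}\!\left(a_{\oM}^{-1}\rho L^{\beta/\nu}\delta\oM,\;
a_{\oE}^{-1}\rho L^{(1-\alpha)/\nu}\delta\oE\right),
\label{eq:joint}
\end{equation}
where $\tilde p^\star$ is the joint distribution of magnetisation and energy at the Ising fixed point. Our task is to find $r$, $s$ and the scale factors $a_\oM$, $a_\oE$.

At leading order in $1/C$ the free energy of a slowly varying concentration profile is that of de Gennes \cite{DEGENNES}:
\begin{gather}
\Ham=\rho\int d^3x\left[f(\phi)+\tfrac12\kappa(\phi)(\nabla\phi)^2-\Delta\mu\,\phi+\cdots\right],
\label{eq:fhdg}\\
f=\frac{\phi\ln\phi}{N_A}+\frac{(1-\phi)\ln(1-\phi)}{N_B}+\chi\phi(1-\phi),\qquad
\kappa=\frac{R_A^2}{3N_A\phi}+\frac{R_B^2}{3N_B(1-\phi)} .
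\end{gather}
The dots denote terms with four or more gradients.

Since the dependence of $\kappa$ on $\phi$ will be decisive, we recall its origin. Place ideal A chains in a slowly varying monomer potential $v$, and expand $v$ about the centre of mass of each chain. The term linear in $\nabla v$ vanishes, so the logarithm of the grand partition function is
\[
\int d^3x\;c\left(1-\tfrac16N_AR_A^2\nabla^2v\right)
=\int d^3x\left[c-\frac{R_A^2(\nabla c)^2}{6c}\right],
\]
with $c\propto\exp(-N_Av)$. The free energy density thus acquires the term $R_A^2(\nabla c)^2/6c$, in which $c$ may be replaced by the chain density $\rho\phi/N_A$. Adding the B chains gives $\kappa$. The architecture enters only through the radii of gyration.

The conditions $f''=f'''=0$ give $N_A\phi_c^2=N_B(1-\phi_c)^2\equiv N_*$. Hence $\phi_c$ is as in equation~\ref{eq:defs}, and $N_*=\sqrt{N_AN_B}\,\phi_c(1-\phi_c)$. From now on $\kappa$, $\kappa'$ and the derivatives $f_n$ of $f$ are evaluated at $\phi_c$:
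\begin{equation}
\begin{gathered}
f_4=\frac{2}{N_*\phi_c(1-\phi_c)},\qquad
\frac{f_5}{f_4}=-3\left(\frac1{\phi_c}-\frac1{1-\phi_c}\right),\\
\kappa=\frac{R^2}{3N_*},\qquad \kappa'=\frac{R_B^2-R_A^2}{3N_*}.
\end{gathered}
\end{equation}
The two quantities in equation~\ref{eq:aa} are therefore
\begin{equation}
a_R=-\frac{\kappa'}{4\kappa},\qquad a_F=-\frac{f_5}{20f_4}.
\label{eq:agen}
\end{equation}

\section{Field theoretic studies}

\subsection{The effective Hamiltonian}

Write $\psi=\phi-\phi_c$. When lengths are measured in units of $R$, the functional~\ref{eq:fhdg} is $C$ times a functional with coefficients of order unity. Fluctuations on the scale of a chain therefore change each of these coefficients by $O(1/C)$, once monomer scale effects have been absorbed into $\chi$, $R_A$ and $R_B$ \cite{LOOP}. They do not alter the coupling to $\Delta\mu$, which involves only the spatial mean of $\psi$.

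Fluctuations become strong on the Ginzburg scale \cite{GINZBURG}
\begin{equation}
\ell=\frac{\rho\kappa^2}{f_4}=\frac{CR}{18},
\end{equation}
where their amplitude is $\psi\sim(\rho\kappa\ell)^{-1/2}\sim1/C$. On this scale a term with $n$ factors of $\psi$ and $p$ gradients contributes to $\Ham$ an amount of order
\begin{equation}
C\cdot C^3\cdot C^{-n}\cdot C^{-p}=C^{4-n-p}.
\end{equation}
The terms $\psi$, $\psi^2$ and $\psi^3$ are controlled by locating the critical point, whose concentration moves by $O(1/C)$. The terms $\psi^4$ and $(\nabla\psi)^2$ are of order unity. Exactly two terms are of order $1/C$, namely $\psi^5$ and $\psi(\nabla\psi)^2$, and the remaining odd terms are at most of order $C^{-3}$. The leading asymmetry is thus contained in
\begin{equation}
\Ham=\rho\int d^3x\left[\tfrac12(\kappa+\kappa'\psi)(\nabla\psi)^2-\delta\chi\,\psi^2
+\frac{f_4}{24}\psi^4+\frac{f_5}{120}\psi^5-h\psi\right],
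\label{eq:heff}
\end{equation}
with $\delta\chi=2z\,\delta J$ and $h=\delta\mu-(1-2\phi_c)\delta\chi$. The two odd terms may be treated to first order. The quartic term must be kept to all orders.

We regularise dimensionally, so that a local change of variable has unit Jacobian. The passage to this scheme is included in the $O(1/C)$ changes of the coefficients. Following Nicoll and Zia \cite{NICOLL}, we make a quadratic substitution,
\begin{equation}
\psi=m+b\left(m^2+\frac{12\,\delta\chi}{f_4}\right),
\label{eq:sub}
\end{equation}
with $b$ a constant of order unity. The added term is of relative order $1/C$. The quadratic and quartic terms of $\Ham$ generate the cubic terms $-2b\,\delta\chi\,m^3$ and $+2b\,\delta\chi\,m^3$, which cancel. To first order one is left with
\begin{align}
\Ham=\rho\int d^3x\Big[&\tfrac12\kappa(\nabla m)^2-(\delta\chi+bh)m^2+\frac{f_4}{24}m^4
-\Big(h+\frac{24b\,\delta\chi^2}{f_4}\Big)m-\frac{12b\,h\,\delta\chi}{f_4}\nonumber\\
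&+2\kappa(b-a_R)\,m(\nabla m)^2+\frac{f_4}{6}(b-a_F)\,m^5\Big].
\label{eq:hm}
\end{align}
The first line is a symmetric model with mixed fields. Its terms in $\delta\chi^2$ and $h\,\delta\chi$ are of second order in the fields and do not affect $r$ or $s$, so we omit them in this section.

The choice $b=a_R$ removes the odd gradient term. In terms of $\sigma=\sqrt{\rho\kappa}\,m$ we then have
\begin{equation}
\Ham=\int d^3x\left[\tfrac12(\nabla\sigma)^2+\tfrac12t\sigma^2+\frac{g_4}{4!}\sigma^4
+\frac{g_5}{5!}\sigma^5-H\sigma\right],
\label{eq:canon}
\end{equation}
where
\begin{equation}
t=-\frac{2}{\kappa}(\delta\chi+a_Rh),\quad H=\sqrt{\frac\rho\kappa}\,h,\quad
g_4=\frac1\ell,\quad \frac{g_5}{g_4}=\frac{20(a_R-a_F)}{\sqrt{\rho\kappa}} .
\label{eq:match}
\end{equation}

\subsection{The scaling fields and critical limit}
\label{sec:crit}

For $g_5=0$, equation~\ref{eq:canon} describes the universal crossover from mean field to Ising behaviour \cite{PRV}. The quintic term is small at the scale $\ell$ and irrelevant beyond it, so first order perturbation theory in $g_5$ remains valid as $L\to\infty$. It cannot simply be discarded, however, because it may alter the relevant scaling fields before it dies away.

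The form of this alteration follows from symmetry and dimensional analysis. In three dimensions the theory is super-renormalisable. Its ultraviolet divergences only displace the origins of $t$, $H$ and $\sigma$. None of them depends on $H$, which appears in no one-particle irreducible graph. Once the fields are measured from the critical point, the coefficients in the scaling fields depend only on $g_4$ and $g_5$.

Now the scaling fields are analytic in $t$, $H$ and $g_5$. Under $(H,g_5)\to(-H,-g_5)$ the thermal field is even and the ordering field is odd. The inverse length dimensions of $t$, $H$, $g_4$ and $g_5$ are $2$, $\frac52$, $1$ and $\frac12$. To first order in $g_5$, the linear parts of the scaling fields must therefore be
\begin{equation}
\tilde t=t+\frac{w}{10}\,\frac{g_5H}{g_4},\qquad \tilde H=H+w'g_5t,
\label{eq:wdef}
\end{equation}
with $w$ and $w'$ pure numbers. This equation defines $w$. It refers only to the theory~\ref{eq:canon}, so $w$ is independent of the mixture.

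By equation~\ref{eq:match}, the term in $w'$ changes $h$ by an amount of order $\delta\chi/(\rho\kappa\ell)\sim\delta\chi/C^2$. It is negligible, and hence $r=2z(1-2\phi_c)+O(1/C)$. The term in $w$, on the other hand, survives as $C\to\infty$ because it is divided by the small coupling $g_4$:
\begin{equation}
\tilde t=-\frac2\kappa\left[\delta\chi+a_Rh-w(a_R-a_F)h\right]=-\frac2\kappa(\delta\chi+ah),
\end{equation}
with $a=(1-w)a_R+wa_F$. Since
\[
-(\delta\chi+ah)=-(2z-ar)\,\delta J-a\,\delta\mu ,
\]
comparison with equation~\ref{eq:fields} gives $s=-a/(2z-ar)$. This is equation~\ref{eq:main}.

The rest of the mapping follows. For $L\gg\ell$ the singular part of the partition function is that of the Ising fixed point, with arguments $c_\oM\tilde H\ell^{5/2}(L/\ell)^{3-\beta/\nu}$ and $c_\oE\tilde t\,\ell^2(L/\ell)^{1/\nu}$. The constants $c_\oM$ and $c_\oE$ belong to the symmetric theory and can be absorbed, once for all mixtures, into the normalisation of the arguments of $\tilde p^\star$. The partition function is the Laplace transform of the joint distribution, so we obtain equation~\ref{eq:joint} with
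\begin{equation}
a_\oM=c_\oM\sqrt{\frac\rho\kappa}\;\ell^{\beta/\nu-1/2},\qquad
a_\oE=c_\oE\,\frac{4z}{\kappa(1-rs)}\;\ell^{2-1/\nu}.
\end{equation}
Similarly, the singular bulk free energy density at coexistence is proportional to $\ell^{-3}|\tilde t\ell^2|^{2-\alpha}$. Differentiating through the $h$ dependence of $\tilde t$, one finds that the singular part of the diameter is a universal multiple of
\begin{equation}
\frac{a}{\rho\kappa\ell}\,|\tilde t\ell^2|^{1-\alpha}
=\frac{54\,a\,\phi_c(1-\phi_c)}{C^2}\,|\tilde t\ell^2|^{1-\alpha}.
\end{equation}

The reduction can be checked on the Widom--Rowlinson model \cite{WR}, whose scaling fields are known exactly from the symmetry between its two species. Take its long range version and integrate out species B. The free energy density for the density $n$ of species A is $n\ln n-n-z_B\exp(-K*n)$, where $z_B$ is the activity of B and $K$ is a normalised kernel. Expanding in gradients gives $\kappa(n)\propto\exp(-n)$. The critical point lies at $n=\ln z_B=1$, where $f_4=1$ and $f_5=-5$. Equation~\ref{eq:agen} then yields $a_R=a_F=\frac14$, so that $g_5$ vanishes, as the hidden symmetry demands. To second order in $m$ the densities of the two species become $1\pm m+\frac14m^2$. The scaling fields are thus the difference and the sum of the two chemical potentials, which is the exact result.

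\subsection{The critical limit revisited: The universal weight}

To calculate $w$ we continue the theory~\ref{eq:canon} to $d=4-\epsilon$ and use minimal subtraction. Let $\lambda$ be the dimensionless renormalised value of $g_4/(4\pi)^2$, and put $y=g_5H/g_4$, which has the dimension of $t$ for every $d$.

Near four dimensions the quintic vertex calls for a counterterm
\begin{equation}
\frac{g_5}{2g_4}\,X(\lambda)\,\sigma(\nabla\sigma)^2,\qquad
X=\frac{X_1(\lambda)}{\epsilon}+\text{higher poles}.
\label{eq:ct}
\end{equation}
We show in appendix A that
\begin{equation}
X_1=-\tfrac16\lambda^2+\tfrac5{18}\lambda^3+O(\lambda^4).
\label{eq:x1}
\end{equation}
The bare Hamiltonian has no such term. We therefore remove it by the substitution $\sigma\to\sigma-(g_5X/4g_4)\sigma^2$, in which we have suppressed renormalisation factors that affect only the higher poles. This adds $yX_1/2\epsilon$ to the bare $t$, and $-5g_5X_1/\epsilon$ to the bare $g_5$. There are also counterterms proportional to $g_5t\sigma^3$ and $g_5t^2\sigma$. They are absorbed by shifting $\sigma$ and $H$, which leaves $t$ unchanged to first order in $g_5$.

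Let $l$ be the logarithm of the renormalisation length. Holding the bare parameters fixed, one obtains for the dimensionless running couplings
\begin{equation}
\frac{d\lambda}{dl}=\epsilon\lambda-B,\qquad
\frac{dt}{dl}=(2-\gamma_2)t+\gamma_\times y,\qquad
\frac{dy}{dl}=(2-\gamma_2-\Theta)y .
\label{eq:flow}
\end{equation}
Here $B$ is the four-dimensional beta function, $\gamma_n$ is the anomalous dimension of $\sigma^n$, and
\begin{equation}
\gamma_\times=-\tfrac12\lambda X_1'=\tfrac16\lambda^2-\tfrac5{12}\lambda^3,\qquad
\Theta=\gamma_5+\gamma_1-\gamma_2-B/\lambda .
\end{equation}
The diagonal functions are needed only to two loops, and are also given by the formulae of appendix A:
\begin{equation}
B=3\lambda^2-\tfrac{17}3\lambda^3,\quad \gamma_1=\tfrac1{12}\lambda^2,\quad
\gamma_2=\lambda-\tfrac56\lambda^2,\quad \gamma_5=10\lambda-\tfrac{455}{12}\lambda^2 .
\end{equation}
Hence $\Theta=6\lambda-\frac{94}3\lambda^2$.

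The long chain limit corresponds to the trajectory that starts at $\lambda=0$, where bare and renormalised couplings coincide, and ends at $\lambda^*=\frac13\epsilon+\frac{17}{81}\epsilon^2$. The thermal scaling field is the amplitude of the growing solution for $t$. To find it, divide $t(l)$ by $\exp\int(2-\gamma_2)dl$ and let $l\to\infty$. The result has the form of equation~\ref{eq:wdef}, with
\begin{equation}
w=10\int_0^{\lambda^*}\frac{\gamma_\times(\lambda)\,d\lambda}{\epsilon\lambda-B(\lambda)}\,
\exp\left[-\int_0^\lambda\frac{\Theta(\lambda')\,d\lambda'}{\epsilon\lambda'-B(\lambda')}\right].
\label{eq:wint}
\end{equation}
The integral converges at its lower limit because $\gamma_\times=O(\lambda^2)$, and at its upper limit because $\Theta(\lambda^*)>0$.

Put $\lambda=\lambda^*x$. To relative order $\epsilon$,
\[
\epsilon\lambda-B=\epsilon\lambda(1-x)\left(1-\tfrac{17}{27}\epsilon x\right),\qquad
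\gamma_\times=\tfrac16\lambda^2\left(1-\tfrac56\epsilon x\right),
\]
\[
\frac{\Theta\,d\lambda}{\epsilon\lambda-B}
=\left[\frac{2-\frac{26}{27}\epsilon}{1-x}+\frac{20}{9}\epsilon\right]dx .
\]
It follows that
\begin{align}
w&=\frac{5\lambda^{*2}}{3\epsilon}\int_0^1dx\;x(1-x)
\left[1-\tfrac{26}{27}\epsilon\ln(1-x)-\tfrac{131}{54}\epsilon x+O(\epsilon^2)\right]\nonumber\\
&=\frac{5\epsilon}{162}\left(1+\tfrac{34}{27}\epsilon\right)
\left(1+\tfrac{65}{81}\epsilon-\tfrac{131}{108}\epsilon\right)+O(\epsilon^3),
\end{align}
which is equation~\ref{eq:w}. Note that $w$ is a property of the whole crossover. Diagonalising equation~\ref{eq:flow} at the fixed point alone would give $10\gamma_\times/\Theta=5\epsilon/54$ at leading order, three times too much.

At $\epsilon=1$ the first term of equation~\ref{eq:w} gives $0.031$, and the two terms together give $0.057$. The weight is small for the same reason as the exponent $\eta$: both come from the momentum dependence of graphs with at least two loops. Using $\eta=\frac{\epsilon^2}{54}(1+\frac{109}{108}\epsilon+\cdots)$, one may rewrite the series with a much smaller second coefficient,
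\[
w=\frac{5\eta}{3\epsilon}\left(1-\frac{13}{81}\epsilon+\cdots\right).
\]
With the three-dimensional value $\eta=0.0363$ this gives $0.051$. We adopt $w\approx0.05$, for which we have no strict error bound.

\subsection{Linear and branched chains}

For linear chains with equal segment lengths $R_B^2/R_A^2=N_B/N_A$, so that $a_R=\frac53a_F$. Equation~\ref{eq:mw} is then replaced by
\begin{equation}
\frac{rs}{1-rs}=-\left(\frac14-\frac{w}{10}\right)
\frac{(\sqrt{N_A}-\sqrt{N_B})^2}{\sqrt{N_AN_B}} .
\label{eq:linear}
\end{equation}
The coefficient is about $0.245$, and doubling $w$ would change it by only $2\%$. For $N_B=3N_A$ and $z=2.7$ one finds $s\approx0.057$. Reference~\cite{MW} reports $0.070$ from mean field theory and $0.06(1)$ from simulation. The measurement does not discriminate between the two predictions. Moreover those chains are short, as is evident from the measured $r=-1.00(3)$, whose long chain limit is $-1.45$.

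Larger differences arise when size and mass are varied independently. Let A be linear and let B be a star with $j$ equal arms, so that $R_B^2$ is reduced by the factor $(3j-2)/j^2$ \cite{ZS}. For $N_A=N_B$ and $j=3$ the Flory--Huggins free energy is symmetric and predicts no mixing, whereas $a=(1-w)/16$. For $N_B=2N_A$ and $j=8$ one has $a_R=0.090$ and $a_F=-0.106$. Thus $a\approx0.08$, against the mean field value $-0.21$. The signs differ for any $w<0.45$.

Finally, write $q=\sqrt{N_B/N_A}$. The condition $a_R=a_F$ is equivalent to
\begin{equation}
\frac{R_B^2}{R_A^2}=\frac{q(2+3q)}{3+2q},
\end{equation}
which is met, for example, by four-arm stars with $N_B\approx3.2N_A$. For these mixtures the whole second line of equation~\ref{eq:hm} vanishes. To first order in the asymmetry they are equivalent to a symmetric mixture at every value of $L/\ell$. Their limiting mixing coefficient in three dimensions is exactly $a=a_F$, or half the mean field value. This conclusion makes no use of the $\epsilon$ expansion.

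\section{Mean field calculations}

In this section we trace the origin of equation~\ref{eq:mw}, and then calculate the first fluctuation correction in a finite system.

Mean field theory considers only uniform states, for which the gradient terms in equation~\ref{eq:hm} vanish. The choice $b=a_F$ then makes $\Ham$ symmetric, and to leading order the coexisting phases have $m^2=12\,\delta\chi/f_4$. By equation~\ref{eq:sub} the diameter is
\begin{equation}
\tfrac12(\psi_++\psi_-)=a_Fm^2+\frac{12a_F\,\delta\chi}{f_4}=2a_Fm^2 .
\label{eq:diam}
\end{equation}
Up to additive constants $u-r\phi=-2z\overline{\psi^2}$, where the bar denotes a spatial average, and so
\begin{equation}
\oM=\overline\psi-a\,\overline{\psi^2}.
\label{eq:mop}
\end{equation}
Reference~\cite{MW} requires the mean of $\oM$ over the two phases to vanish. This gives $a=2a_F$, which is equation~\ref{eq:mw}.

The argument misses two things. Firstly, the second term of equation~\ref{eq:diam} is a regular background. It stays linear in $\delta\chi$ when fluctuations are included, and is indistinguishable from the energy-like term only because $\alpha=0$ in mean field theory. Secondly, the choice $b=a_F$ leaves an odd gradient term in equation~\ref{eq:hm}. On the Ginzburg scale that term is as large as the one removed.

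The effect of the gradient term can be seen directly, without any change of variable, in a box with $R\ll L\ll\ell$. We return to equation~\ref{eq:heff}, now writing $\sigma=\sqrt{\rho\kappa}\,\psi$ and $\hat a=a/\sqrt{\rho\kappa}$, and similarly $\hat a_R$ and $\hat a_F$. The non-uniform modes can be integrated out perturbatively \cite{BZJ}. The distribution of $\sigma_0=\overline\sigma$ is then $P\propto\exp(-L^3U)$, where to one loop
\begin{gather}
U=V+\frac1{2L^3}\sum_{k\ne0}\ln\left[(1-4\hat a_R\sigma_0)k^2+V''\right],\\
V=\tfrac12t\sigma_0^2+\tfrac1{24}g_4\sigma_0^4-\tfrac16g_4\hat a_F\sigma_0^5-H\sigma_0 .
\end{gather}
Near criticality $L^3g_4\sigma_0^4\sim1$, so that $L^2V''\sim(L/\ell)^{1/2}$ and the logarithm may be expanded in $V''$. The terms of order zero and one are at most cubic in $\sigma_0$. The second order term is $-\frac14I\,V''^2(1+8\hat a_R\sigma_0)$, where
\[
I=\frac1{L^3}\sum_{k\ne0}\frac1{k^4}=\frac{16.532}{(2\pi)^4}\,L
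\]
contains the standard simple cubic lattice sum $\sum_{n\ne0}|n|^{-4}$. The terms of $U$ beyond the cubic are consequently
\begin{equation}
\frac{g_4}{24}\left(1-\tfrac32g_4I\right)\sigma_0^4
-\frac{g_4}{6}\left[(1-5g_4I)\hat a_F+3g_4I\,\hat a_R\right]\sigma_0^5 ,
\end{equation}
with relative errors of order $(L/\ell)^{3/2}$.

Suppose that the mixing coefficient is estimated by making the distribution of the operator~\ref{eq:mop} symmetric. To first order in $\hat a$ this distribution is $P+\hat a\,(\omega P)'$ \cite{BW}, where $\omega$ is the mean of $\overline{\sigma^2}$ at fixed $\sigma_0$:
\[
\omega=2\,\frac{\partial U}{\partial t}=\text{const}+\left(1-\tfrac12g_4I\right)\sigma_0^2 .
\]
Thus $U$ changes by $\hat a(\omega U'-\omega'/L^3)$, whose quintic part is $\frac16g_4\hat a(1-2g_4I)\sigma_0^5$. Linear and cubic terms can be eliminated by adjusting $H$ and the centre of the distribution. Symmetry therefore requires only that the quintic terms cancel, which gives the apparent coefficient
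\begin{equation}
a(L)\simeq a_F+3g_4I\,(a_R-a_F)=a_F+0.0318\,\frac L\ell\,(a_R-a_F).
\label{eq:drift}
\end{equation}
A small system yields $a_F$, and the estimate moves towards $a_R$ as $L$ increases. The drift vanishes precisely when $a_R=a_F$, which checks the reduction of section~3 in three dimensions. For linear chains the limiting values at small and large $L/\ell$ differ by the factor $(5-2w)/3\approx1.6$.

\section{Concluding remarks}

To summarise, we have derived the long chain limit of the mapping between a critical polymer mixture and the Ising model. The slope $r$ tends to its Flory--Huggins value, but $s$ does not. It is given by equation~\ref{eq:main} in terms of the chain lengths, the radii of gyration and one universal number. Since that number is small, the skewness of the critical concentration distribution and the singularity of the diameter reflect chiefly the difference in size of the two species.

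Two consequences for simulation follow. A value of $s$ fitted at one system size need not be asymptotic even if the resulting distribution is accurately symmetric, as equation~\ref{eq:drift} shows. And mixtures of linear chains with stars should offer a sharper test of the theory than mixtures of linear chains, because for them it can predict the opposite sign to mean field theory.

The derivation used the polymeric nature of the system only to evaluate the coefficients and to make the Ginzburg length large. With the definitions~\ref{eq:agen}, the relation $a=(1-w)a_R+wa_F$ should therefore apply to other fluids with a small Ginzburg number. For a fluid with a weak long range pair attraction, $\kappa$ is independent of density at leading order, and the mixing is reduced to $wa_F$. More generally, two such fluids with the same classical equation of state can have different mixing parameters. A determination of $w$ directly in three dimensions would remove the one numerical uncertainty in these statements.

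\subsection*{Appendix A}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

Here we derive equation~\ref{eq:x1} and check it in two ways.

Shift the field by a constant $\sigma_0$. The counterterm~\ref{eq:ct} then contributes $(g_5/g_4)X\sigma_0$ to the coefficient of $\frac12(\nabla\sigma)^2$. We can therefore read off $X$ from the $p^2$ poles of the massless two-point function, at first order in $g_5$ and in $\sigma_0$. To this order the shift has two effects: it replaces $g_4$ by $g_4+g_5\sigma_0$, and it creates a cubic vertex $g_3=g_4\sigma_0$.

The first effect contributes $\lambda\,dZ/d\lambda$ to $X$, where
\begin{equation}
Z=1-\frac{\lambda^2}{12\epsilon}-\lambda^3\left(\frac1{6\epsilon^2}-\frac1{24\epsilon}\right)
\end{equation}
is the usual field renormalisation, corresponding to $\gamma_1=\frac1{12}\lambda^2-\frac1{16}\lambda^3$.

The second effect involves graphs with one cubic and one quintic vertex. At two loops these either contain a tadpole or are independent of $p$. At three loops there is in addition one quartic vertex. Label the vertices by their degrees, and let $n_{ij}$ count the lines joining vertices $i$ and $j$. The two external legs must be attached to different vertices. In the absence of tadpoles this choice fixes the $n_{ij}$, and the weight of the graph is $2/(n_{35}!\,n_{45}!\,n_{34}!)$:
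\begin{center}
\begin{tabular}{cccc}
graph & external legs at & $(n_{35},n_{45},n_{34})$ & weight\\ \hline
I & 3, 5 & $(1,3,1)$ & $1/3$\\
II & 4, 5 & $(2,2,1)$ & $1/2$\\
III & 3, 4 & $(2,3,0)$ & $1/6$
\end{tabular}
\end{center}

Each graph reduces to one-loop integrals. A loop of two propagators raised to the powers $x_1$ and $x_2$ equals $(4\pi)^{-d/2}G(x_1,x_2)\,p^{d-2x_1-2x_2}$, where
\[
G(x_1,x_2)=A(x_1)A(x_2)A(d-x_1-x_2),\qquad A(x)=\frac{\Gamma(d/2-x)}{\Gamma(x)} .
\]
Put $e=\epsilon/2$, and absorb Euler's constant and the powers of $4\pi$ into the coupling. Up to relative order $e^2$,
\[
G(1,1+ne)=\frac{1+(n+2)e}{(n+1)e},\qquad
G(1,ne)=-\frac{n}{2(n+1)}\left[1+\tfrac32(n+2)e\right].
\]
At $p^2=1$ the bubble is $G(1,1)=(1+2e)/e$, and the sunset is $S=G(1,1)G(1,e)=-(1+\frac{13}2e)/4e$.

In graph I, shrinking any divergent subgraph leaves a scaleless integral, so no subtraction is needed. In graph II only the bubble joining vertices 3 and 5 must be subtracted. Graph III is the product of a bubble and a sunset, so its overall divergence is minus the product of their poles. The overall divergences are thus
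\begin{align*}
\text{I}:&\quad S\,G(1,2e)\;\to\;\frac1{12e},\\
\text{II}:&\quad G(1,1)G(1,1+e)G(1,2e)-\frac Se
=-\frac{1+11e}{6e^2}+\frac{1+\frac{13}2e}{4e^2}\;\to\;\frac1{12e^2}-\frac5{24e},\\
\text{III}:&\quad \frac1{4e^2}.
\end{align*}
Their weighted sum is
\[
\frac1{12e^2}-\frac{11}{144e}=\frac1{3\epsilon^2}-\frac{11}{72\epsilon}.
\]
Graphs with three vertices enter the inverse propagator with a positive sign, and so enter the counterterm with a negative one. Hence
\begin{equation}
X=\lambda\frac{dZ}{d\lambda}-\lambda^3\left(\frac1{3\epsilon^2}-\frac{11}{72\epsilon}\right)
=-\frac{\lambda^2}{6\epsilon}-\lambda^3\left(\frac5{6\epsilon^2}-\frac5{18\epsilon}\right),
\label{eq:xfull}
\end{equation}
whose simple pole is equation~\ref{eq:x1}.

The first check concerns the double pole. If the integral~\ref{eq:wint} is stopped at $\lambda$, it must equal the mixing produced by the counterterm, expressed through the bare ratio $g_5/g_4$. The one-loop renormalisation factors of $g_4$ and $g_5$ are $1+3\lambda/\epsilon$ and $1+10\lambda/\epsilon$, so this mixing is $-5X(1-7\lambda/\epsilon+\cdots)$. Its leading poles are $5\lambda^2/6\epsilon-5\lambda^3/3\epsilon^2$. The integral gives $\frac5{3\epsilon}\int_0^\lambda\lambda'(1-3\lambda'/\epsilon)\,d\lambda'$, which is the same.

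The second check concerns the simple pole. For a potential $V$ with derivatives $V_n$, the one-particle irreducible part of the beta function through three loops is (reference~\cite{OS}, equation 3.6, for a single field)
\begin{equation}
\tfrac12V_2^2-\tfrac12V_2V_3^2+\tfrac1{16}V_2^2V_4^2+\tfrac74V_2V_3^2V_4
+\left(\tfrac12\zeta(3)-\tfrac18\right)V_3^4 .
\label{eq:bv}
\end{equation}
Adding $\gamma_1\sigma V_1$ and taking $V=\frac12t\sigma^2+\lambda\sigma^4/4!$ gives $B$ and $\gamma_2$. When $V$ has a quintic term, the only further structure allowed through three loops is $V_5V_3V_2^2$. Its graphs factorise at the quintic vertex and have no simple pole. We may therefore linearise equation~\ref{eq:bv} in $g_5$ as it stands. Including the contribution $-5g_5X_1/\epsilon$ to the bare $g_5$, we find
\begin{align}
\gamma_5&=10\lambda-40\lambda^2+[220+120\zeta(3)]\lambda^3+5\gamma_1+10\gamma_\times\nonumber\\
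&=10\lambda-\tfrac{455}{12}\lambda^2+\left[\tfrac{10345}{48}+120\zeta(3)\right]\lambda^3 .
\end{align}
The three-loop fixed point is $\lambda^*=\frac13\epsilon+\frac{17}{81}\epsilon^2+[\frac{709}{17496}-\frac4{27}\zeta(3)]\epsilon^3$ \cite{OS}. The odd correction-to-scaling exponent $\omega_5=1-\frac32\epsilon+\gamma_5(\lambda^*)$ is then
\begin{equation}
\omega_5=1+\frac{11}6\epsilon-\frac{685}{324}\epsilon^2
+\frac{107855+103680\,\zeta(3)}{34992}\,\epsilon^3 .
\end{equation}
This is the result of Zhang and Zia \cite{ZZ}. Its last two terms depend on the two coefficients in equation~\ref{eq:x1}, and so confirm both.

\end{document}
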